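\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, tikz-cd, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
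\newcommand{\symdif}{\mathbin\triangle}

\title{The automatic expansions of $(\Z,+)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expansions of $(\Z,+)$ by $d$-automatic relations, in any number and of any arity, are classified up to interdefinability. There are seven individual structures and one family, indexed by the closed subgroups of a profinite abelian group. In particular B\"uchi arithmetic has exactly two maximal proper reducts that contain addition, one archimedean and one $d$-adic, and an automatic expansion of $(\Z,+)$ either is NIP or defines every automatic set. It also follows that the dichotomy of Bell, Block Gorman and Schulz holds in all arities, and that one can decide whether an automatic relation is definable from addition and other given automatic relations.
\end{abstract}

\section{Introduction}

A subset of $\Z^m$ is \emph{$d$-automatic} if a finite automaton can recognize its elements from their digits in base $d$. These are the sets definable in \emph{B\"uchi arithmetic} $\cB=(\Z,+,<,V_d)$, where $V_d(x)$ is the largest power of $d$ dividing $x$ and $V_d(0)=0$. This structure codes finite sets and so has the independence property, but some of its reducts are tame. Working on a question from \cite{PS}, Hawthorne \cite{Haw} showed that for automatic $A\subseteq\Z$ the structure $(\Z,+,A)$ is stable exactly when $A$ is definable in $(\Z,+,d^\N)$, and that it is NIP whenever $A$ is sparse; see also \cite{Haw2}. Behind these results lies a general problem.

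\begin{question}\label{q:main}
What are the expansions of $(\Z,+)$ by $d$-automatic sets, and which of them are NIP?
\end{question}

Some parts of the answer are known. Conant \cite{Con} showed that nothing lies strictly between $(\Z,+)$ and $(\Z,+,<)$, and Alouf and d'Elb\'ee \cite{AdE} proved the same with the $p$-adic valuation in place of the order. B\`es \cite{Bes} showed that a proper automatic expansion of $(\N,+)$ defines $d^\N$. Bell, Block Gorman and Schulz \cite{BBS} proved that an automatic $A\subseteq\N$ either is definable in $(\N,+,d^\N)$ or defines $V_d$ over $(\N,+)$. Schulz \cite{Sch} obtained a partial extension to subsets of $\N^m$, covering sets of sublinear growth, and left open whether there is an intermediate structure in higher arity.

We answer Question \ref{q:main} in full. Replacing $d$ by one of its powers does not change the automatic sets, so \emph{we assume throughout that $d\ge2$ is not a perfect power}. Let $P=d^\N$, and let $<_P$ be the order restricted to $P$. Let $v(x)=\sup\{n: d^n\mid x\}$, and write $x\preceq y$ for $v(x)\le v(y)$. Let $T$ be the multiplicative monoid of nonzero $x\in\Z$ with $x/V_d(x)$ coprime to $d$. With $\Z_d=\varprojlim\Z/d^n\Z$, the homomorphism
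\[\chi\colon T\to G:=\widehat\Z\times\Z_d^\times,\qquad \chi(x)=(v(x),\,x/V_d(x))\]
has dense image. For a closed subgroup $H\le G$, let $\cV_H$ be the expansion of $(\Z,+,\preceq)$ by the sets $\chi^{-1}(H')$, where $H'$ runs over the open subgroups containing $H$. All of these sets are automatic. The following is proved as Theorem \ref{thm:main}.

\begin{theorem*}
Every expansion of $(\Z,+)$ by $d$-automatic relations is interdefinable with exactly one of
\[(\Z,+),\quad(\Z,+,P),\quad(\Z,+,P,<_P),\quad(\Z,+,<),\quad(\Z,+,<,P),\quad(\Z,+,V_d),\quad\cB,\]
or $\cV_H$ for a unique closed subgroup $H\le G$.
\end{theorem*}

The structures are ordered as follows, the dotted line standing for the lattice of closed subgroups of $G$.
\[
\begin{tikzcd}[row sep=small, arrows={dash}]
 & \cB \ar[dl]\ar[dr] & \\
(\Z,+,<,P)\ar[dd]\ar[dr] & & (\Z,+,V_d)\ar[dl]\ar[d]\\
 & (\Z,+,P,<_P)\ar[d] & \cV_{\{1\}}\ar[d,dotted]\\
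(\Z,+,<)\ar[dr] & (\Z,+,P)\ar[d] & \cV_G\ar[dl]\\
 & (\Z,+) &
\end{tikzcd}
\]
The next statement collects Corollaries \ref{cor:nip}, \ref{cor:bbs} and \ref{cor:dec}.

\begin{corollary*}\mbox{}
\begin{enumerate}
\item An expansion of $(\Z,+)$ by $d$-automatic relations is NIP if and only if it fails to define some $d$-automatic relation.
\item If $X\subseteq\N^m$ is $d$-automatic, then either $X$ is definable in $(\N,+,d^\N)$ or $(\N,+,X)$ defines $V_d$.
\item It is decidable, given automata for $X_1,\dots,X_s,Y$, whether $Y$ is definable in $(\Z,+,X_1,\dots,X_s)$.
\end{enumerate}
\end{corollary*}

The proof studies a state of an automaton that has two different loops of the same length. In a tame structure this should happen only for a linear reason: the set accepted from that state should be periodic in the direction of the difference of the loops. When it is not, we use the loops to define something new. Reading from the most significant digit, and given the order, we obtain the valuation. Reading from the least significant digit we obtain the order.

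Section \ref{sec:criteria} gives criteria for defining $P$, $\preceq$ and $<$. Section \ref{sec:flat} characterizes the sets definable in $(\Z,+,V_d)$ by their automata. Section \ref{sec:order} treats the expansions that define the order. Section \ref{sec:noorder} shows that all other expansions are reducts of $(\Z,+,V_d)$; the difficult case is when neither $<$ nor $\preceq$ is available. Section \ref{sec:reducts} lists those reducts, and Section \ref{sec:general} assembles the theorem.

Several ideas come from earlier work. Muchnik \cite{Muc} treated the states of an automaton as definable sets and argued by induction on dimension using periods. Leroux \cite{Ler} attached vector spaces to the components of an automaton. Iterated sumsets of non-sparse automatic sets are used in \cite{BHS,BBS}. Our route to NIP is that of \cite[Section 6]{Haw}.

\section{Preliminaries on automatic sets}\label{sec:prelim}

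From now on ``automatic'' means $d$-automatic. As in \cite{Haw}, a set $X\subseteq\Z^m$ is automatic if the representations of its elements with digits in $\{-d+1,\dots,d-1\}^m$, least significant digit first, form a regular language.

\begin{fact}[B\"uchi, Bruy\`ere; see \cite{BHMV}]\label{fact:buchi}
The automatic sets are exactly the sets definable in $\cB$, and the translation is effective. The theory of $\cB$ is decidable.
\end{fact}

Intervals are intervals of integers unless stated otherwise, and $I_n=[0,d^n)$. For $A\subseteq\Z$ we write $cA$ for the dilate of $A$ by $c$, and $\Sigma_hA$ for the $h$-fold sumset. The set $A$ is \emph{generic} if finitely many of its translates cover $\Z$; equivalently, it meets every sufficiently long interval. Linear and affine forms have integer coefficients. A \emph{definable family} is the collection of fibres of a definable set over a definable set of parameters. Some sets are \emph{uniformly definable} if they all belong to one definable family, which may have other members too.

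\begin{remark}\label{rem:basic}
We have $(d^L)^\N=\{p\in P:p\equiv1\pmod{d^L-1}\}$. The structure $(\Z,+,V_d)$ is interdefinable with $(\Z,+,\preceq,P)$, since for distinct $p,p'\in P$ we have $p<p'$ if and only if $V_d(p+p')=p$. Finally, $p\in P$ if and only if $p$ is the least positive $x$ with $p\preceq x$. So $(\Z,+,<,\preceq)$ is interdefinable with $\cB$.
\end{remark}

We record three standard consequences of pumping.

\begin{lemma}\label{lem:pump}\mbox{}
\begin{enumerate}
\item If $R\subseteq P^s$ is automatic, there is $K\ge1$ such that the truth of $(d^{n_1},\dots,d^{n_s})\in R$ is unchanged when a gap of length at least $K$ between consecutive elements of $\{0,n_1,\dots,n_s\}$ is lengthened by $K$.
\item If $f$ is a partial function from $P^s$ to $\Z$ with automatic graph, there is $C\in\N$ such that for each $\bar p$ in its domain, either $|f(\bar p)|\le C$ or $p_i/C\le|f(\bar p)|\le Cp_i$ for some $i$.
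\item If the sets $R_n\subseteq I_n$ have bounded size and $\{(d^n,r):r\in R_n\}$ is automatic, there are $N,B\ge1$ with $NR_n\subseteq d^n\Z+[-B,B]$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), a gap is a run of zero digits, and the effect of such a run on an automaton is eventually periodic in its length. For (2), apply (1) to the graph of the function giving the least power $d^e>|f(\bar p)|$. If $e$ were at distance at least $2K$ from $0$ and from all the $n_i$, we could change $e$ to $e+K$ while keeping $\bar p$ fixed, which is absurd. For (3), a regular language with boundedly many words of each length is a finite union of languages $uw^*u'$ \cite{PaS}. The word of length $n$ in $uw^*u'$ has value $\alpha+\beta d^n$ for fixed $\alpha,\beta\in\Q$, and we clear denominators.
\end{proof}

For $X\subseteq\Z^m$ and $r\in\Z^m$ put
\[X_{n,r}=\{y\in\Z^m:r+d^ny\in X\}.\]
The sets $X_{n,r}$ with $r\in I_n^m$ are the \emph{states} of $X$; every $X_{n,r}$ is a translate of one. Each state is definable in $(\Z,+,X)$, and a state of a state is a state. We view $r\in I_n^m$ as a word of length $n$ labelling a path from $X$ to $X_{n,r}$.

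Suppose $X$ is automatic and the entries of $r$ have absolute value less than $d^n$. Then $X_{n,r}$ is determined by where an automaton for $X$ is after reading $n$ digits representing $r$. So $X$ has finitely many states. Applying the same observation to the total space of a family gives:

\begin{remark}\label{rem:finite}
If $\cA$ is a family of subsets of $\Z$ definable in $\cB$, there is a finite collection $\cQ$ such that for each $A\in\cA$, all $n$ large enough (depending on $A$) and all $r\in I_n$, we have $A_{n,r}\in\cQ$. We may assume each member of $\cQ$ is a state of some $A\in\cA$.
\end{remark}

A \emph{loop} of length $n\ge1$ at $Y$ is an $r\in I_n^m$ with $Y_{n,r}=Y$. We call $Y$ \emph{branching} if it has two distinct loops $u,u'$ of the same length $L$. In this situation we write $D=d^L$, $\delta=u'-u$, and
\[u_j=(1+D+\dots+D^{j-1})u,\qquad K_j=\Big\{\sum_{i<j}\varepsilon_iD^i:\varepsilon_i\in\{0,1\}\Big\}.\]
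Note that $\Sigma_{D-1}K_j=[0,D^j)$. Concatenating loops gives
\begin{equation}\label{eq:cantor}
Y_{jL,\,u_j+c\delta}=Y\qquad\text{for all }c\in K_j.
\end{equation}

\begin{definition}
A set $S\subseteq\Z$ is \emph{sparse} if there are $N,h\ge1$ such that every element of $NS$ is a sum of at most $h$ elements of $\pm P$.
\end{definition}

Sparse sets are closed under subsets, finite unions, sums, and images and preimages by nonconstant affine maps. A sparse set meets only $n^{O(1)}$ residue classes modulo $d^n$. Hence it has $n^{O(1)}$ elements of size $O(d^n)$, and it is not generic.

\begin{lemma}\label{lem:cover}
Let $X\subseteq\Z^m$ be automatic and $\ell$ a linear form. Call a state \emph{good} if $\ell$ agrees on any two of its loops of equal length. There is a sparse set containing $\ell(r)$ whenever the path from $X$ labelled $r\in I_n^m$ visits only good states, and containing $\ell(x)$ whenever $x\in\Z^m$ and all the states $X_{n,\,x\bmod d^n}$ are good. In particular, an automatic subset of $\Z$ is sparse if and only if it has no nonempty branching state.
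\end{lemma}
\begin{proof}
Let $r,r'$ be loops of lengths $n,n'$ at a good state $Y$. Comparing $n'$ copies of $r$ with $n$ copies of $r'$ shows that $c_Y=\ell(r)/(d^n-1)$ does not depend on the loop. Decompose a path by repeatedly passing to the last visit to the current state and then reading one digit. This gives boundedly many loops and single digits. A loop at $Y$ in positions $[i,j)$ contributes $c_Y(d^j-d^i)$ to the value of $\ell$, and a digit $a$ in position $i$ contributes $\ell(a)d^i$. This proves the statement about $r$. The statement about $x$ follows, as $x\in(x\bmod d^n)+d^n\{0,-1\}^m$ for large $n$.

For the last assertion, one direction is the case where $\ell$ is the identity. Conversely, states of sparse sets are sparse, whereas by \eqref{eq:cantor} a nonempty branching set has $2^j$ elements of size $O(D^j)$.
\end{proof}

A \emph{period} of $Y\subseteq\Z^m$ is an $a\in\Z^m$ with $Y+a=Y$. Let $U(Y)\subseteq\Q^m$ be the span of the periods. Periods of $Y$ are periods of every $Y_{n,r}$, so $U$ increases along paths. For $x\in\Z^m$ let $U_x(Y)$ be the eventual value of $U(Y_{n,x})$ as $n\to\infty$.

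\begin{definition}
An automatic set $X$ is \emph{flat} if $u'-u\in U(Y)$ whenever $u,u'$ are loops of the same length at a state $Y$ of $X$.
\end{definition}

For flat $X$, a state $Y$ is good as soon as $\ell$ vanishes on $U(Y)$. So Lemma \ref{lem:cover} gives:

\begin{corollary}\label{cor:cover}
Let $X$ be flat and $\ell$ a linear form. There is a sparse set containing $\ell(r)$ whenever $r\in I_n^m$ and $\ell$ vanishes on $U(X_{n,r})$, and containing $\ell(x)$ whenever $\ell$ vanishes on $U_x(X)$.
\end{corollary}

By \emph{induction on complexity} we mean induction on the arity and then on the number of states. It will always go through the following trichotomy.

\begin{lemma}\label{lem:tri}
If $X\subseteq\Z^m$ is flat and $m\ge1$, then one of the following holds.
\begin{enumerate}
\item[(a)] $X$ has a nonzero period. After a change of basis of $\Z^m$ we then have $X=\bigcup_{0\le j<N}X^j\times(j+N\Z)$ for some $N$, where $X^j=\{y\in\Z^{m-1}:(y,j)\in X\}$.
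\item[(b)] Each $X_{1,r}$ with $r\in I_1^m$ has fewer states than $X$.
\item[(c)] $X$ has no nonzero period, and has a loop $u$ of some length $L$ such that $X_{L,r}$ has fewer states than $X$ for all $r\in I_L^m\setminus\{u\}$. With $D=d^L$, the set $X^*=(D-1)X+u$ satisfies $z\in X^*\iff Dz\in X^*$, and
\[X^*\setminus\{0\}=\bigcup_{n\ge0}D^nE,\qquad\text{where}\quad E=X^*\setminus D\Z^m=\bigcup_{r\ne u}\big((D-1)(r+DX_{L,r})+u\big).\]
\end{enumerate}
\end{lemma}
\begin{proof}
A state from which $X$ cannot be reached has fewer states than $X$. So (b) holds if $X$ has no loop. Suppose $X$ has a loop $u$ of length $L$ and no nonzero period. By flatness $X$ is not branching. If $X$ had a loop beginning with some $r\ne u$ of length $L$, then suitable powers of that loop and of $u$ would be distinct and of equal length. So $X$ cannot be reached from $X_{L,r}$. The rest follows because $\psi(y)=(D-1)y+u$ satisfies $\psi(u+Dy)=D\psi(y)$, because $\psi(y)\in D\Z^m$ exactly when $y\equiv u\pmod D$, and because $Dz$ is in the image of $\psi$ exactly when $z$ is.
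\end{proof}

\section{Defining the powers, the valuation and the order}\label{sec:criteria}

For the rest of the paper $\cM$ is an expansion of $(\Z,+)$ by automatic sets. Unless we say otherwise, ``definable'' means definable in $\cM$ with parameters. Definable sets are automatic by Fact \ref{fact:buchi}.

\begin{proposition}\label{prop:P}
If some infinite sparse set is definable, then $P$ is definable.
\end{proposition}
\begin{proof}
Among the infinite states of such a set, let $X$ have the fewest states. It is sparse, hence flat by Lemma \ref{lem:cover}. Cases (a) and (b) of Lemma \ref{lem:tri} are impossible, so (c) holds with $E$ finite and nonempty. Fix $\beta\in E$. The definable set $S=\{x\ne0:\beta x\in X^*\}$ contains $D^\N$ and is a finite union of sets $\gamma D^\N$ with $\gamma\in\Z$.

Let $e$ be large. If $\gamma D^n\equiv1\pmod{D^e-1}$, then $\gamma\equiv D^j$ for some $0\le j<e$, and so $\gamma=D^j$ by comparing sizes. Thus the elements of $S$ congruent to $1$ modulo $D^e-1$ are the powers of $D^e$. Finitely many dilates of this set make up $P$.
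\end{proof}

\begin{proposition}\label{prop:V}
If infinitely many subgroups of $\Z$ are uniformly definable, then $\preceq$ is definable.
\end{proposition}
\begin{proof}
Call a set $S$ of positive integers \emph{available} if $\{g\Z:g\in S\}$ is a definable family. Available sets are automatic. They are closed under finite unions and intersections, finite changes, and images and preimages under multiplication by a positive integer. Being a subgroup is first-order, so some infinite $S$ is available. We must show that $P$ is.

Let $g'$ be the largest divisor of $g$ coprime to $d$. Since $(g\Z)_{n,0}=g'\Z$ for large $n$, Remark \ref{rem:finite} shows that $g'$ is bounded on $S$. Suppose $g/V_d(g)$ were unbounded on $S$. Pumping strictly between the first and last nonzero digits of a suitable $g$ gives elements $g_j=\alpha+\beta d^{lj}$ of $S$, with $\alpha,\beta\in\Q$, such that $g_j\to\infty$ and $v(g_j)$ is constant. Then $\alpha\ne0$. So for each prime dividing $d$, its exponent in $g_j$ is eventually constant. Hence $g_j'\to\infty$, a contradiction.

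So $S$ lies in finitely many dilates of $P$. By Lemma \ref{lem:pump}(1), after a finite change, $S=c_1D^\N\cup\dots\cup c_sD^\N$ for some $D=d^L$. The set $S'=\{g:c_ig\in S\text{ for all }i\}$ is available and contains $D^\N$. Each $g\in S'$ permutes the images of the $c_i$ in the group $\Q_{>0}/D^\Z$, and so has finite order there. As $d$ is not a perfect power, $g\in P$. Hence $P=\bigcup_{0\le j<L}d^jS'$.
\end{proof}

\begin{proposition}\label{prop:O}
Suppose that the non-generic members of a definable family $\cA$ of subsets of $\Z$ contain arbitrarily long intervals. Then $<$ is definable.
\end{proposition}
\begin{proof}
We pass first to finite sets and then to exact intervals. An \emph{$n$-block} is an interval $d^ny+I_n$.

\begin{claim}
There is $\Lambda$ such that for all non-generic $A\in\cA$ and all $a\in\Z$, the set $\{x:a+\lambda x\in A\text{ for all }\lambda\in[-\Lambda,\Lambda]\}$ is finite.
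\end{claim}
\begin{proof}
Take $\cQ$ from Remark \ref{rem:finite}, and $C$ such that every atom of the Boolean algebra generated by $\cQ$ meets $[-C,C]$. For every $n$, the set $A$ misses some block $d^ny+I_n$. For large $n$ this depends only on the atom containing $y$. So some $y\in[-C,C]$ works for infinitely many $n$.

For each of these finitely many $y$, the condition that $A$ misses $d^ny+I_n$ is automatic in $d^n$ and the parameter of $A$. It is therefore eventually periodic in $n$, with a period $K$ independent of $A$. So for $|x|$ large, $A$ misses $d^ny+I_n$ for some $n$ with $|x|\le d^n\le d^K|x|$. This block contains a point $a+\lambda x$, and if $|x|\ge|a|$ then $|\lambda|\le1+(C+1)d^K$.
\end{proof}

Taking $a$ in the middle of a long interval of $A$, we obtain a definable family whose finite members contain arbitrarily long intervals. Let $F_k$ be a finite member containing a $k$-block, with parameter chosen least in a $\cB$-definable well-order. Then $\{(d^k,x):x\in F_k\}$ is automatic.

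\begin{claim}
The intervals $[0,d^J]$ are uniformly definable.
\end{claim}
\begin{proof}
For $j\le k$ let $b_j(k)$ be the largest element of any $j$-block contained in $F_k$. This is non-increasing in $j$. By Lemma \ref{lem:pump}(2) there is $C$ such that $F_k$ has diameter at most $Cd^k$, and each difference $b_j(k)-b_{j+1}(k)$ is at most $Cd^j$ or at least $d^k/C$. Call $j$ a \emph{jump} of $k$ if this difference exceeds $Cd^j$. Each $k$ has at most $C^2$ jumps. Hence there is $j_0$ such that for every $J$, some $k>J$ has no jump in $[j_0,J]$. Indeed, otherwise we could find $C^2+1$ disjoint intervals each containing a jump of every large $k$.

Given a large $J$, fix such a $k$ and write $b_j=b_j(k)$, $b=b_{j_0}$ and $H=2d^{j_0}$. Then $0\le b-b_j\le Cd^j$ for $j_0\le j\le J$. Put
\[E=\{0\}\cup\{x:b-x+[0,H)\subseteq F_k\}.\]
Every interval of length $H$ contains a $j_0$-block, so $E\subseteq\N$. For $j_0+2\le j\le J$, the $j$-block ending at $b_j$ shows that $E\supseteq[a,a+l]$ for some $a\le(C+1)d^j$ and $l\ge d^j/2$. Consecutive intervals $[ia,i(a+l)]$ overlap once $i\ge2(C+1)$. So with $B=2(C+1)^2$ and $h=2dB$ we get $\Sigma_hE\supseteq[Bd^j,Bd^{j+1}]$.

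Thus $E'=\Sigma_hE\cup[0,Bd^{j_0+2}]$ satisfies $[0,d^J]\subseteq E'\subseteq\N$, and $E'\cap(d^J-E')=[0,d^J]$. The formula defining this set does not depend on $J$; only its parameters do.
\end{proof}

In a definable family containing these intervals, consider the members $F$ such that $F-F\ne\Z$ and $x-1\in F$ for all nonzero $x\in F$. Such an $F$ has no negative element, since it would then contain a half-line. So the union of these members is $\N$.
\end{proof}

\begin{corollary}\label{cor:O}
Fix $D\ge2$ and a nonzero integer $\delta$. If there are uniformly definable sparse sets $A_j$ and integers $a_j$ with $A_j\supseteq a_j+\delta K_j$ for all $j$, then $<$ is definable.
\end{corollary}
\begin{proof}
The set $\{x:(D-1)a_j+\delta x\in\Sigma_{D-1}A_j\}$ is sparse and contains $[0,D^j)$.
\end{proof}

\section{Characterizing the sets definable from $V_d$}\label{sec:flat}

Not every automatic set is flat: the set $\N$ has every digit as a loop, and has no nonzero period. The following theorem therefore shows, in particular, that $(\Z,+,V_d)$ does not define the order.

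\begin{theorem}\label{thm:flat}
For $X\subseteq\Z^m$ the following are equivalent:
\begin{enumerate}
\item $X$ is definable in $(\Z,+,V_d)$.
\item $X$ is flat.
\item $X$ is defined by a formula $(\exists\bar p\in P^s)\,\varphi(x,\bar p)$ with $\varphi$ in the language $\{+,1,\preceq\}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:closure}
Let $X^1,\dots,X^s\subseteq\Z^{m+k}$ be flat and let $\pi$ be the projection to $\Z^m$. Then every Boolean combination $Z$ of the sets $\pi X^i$ is flat.
\end{lemma}
\begin{proof}
Let $Y=Z_{n_0,r_0}$ be a branching state, with notation as in \eqref{eq:cantor}. For each state $W$ of an $X^i$ with $\delta\notin\pi U(W)$, choose a linear form $\ell_W$ that vanishes on $\pi U(W)$ but not at $\delta$. By Corollary \ref{cor:cover} there is a sparse $S$ such that $\ell_W(r)\in S$ whenever $W=X^i_{n,(r,r')}$ with $(r,r')\in I_n^{m+k}$.

Let $n=n_0+jL$. The vectors $r=r_0+d^{n_0}(u_j+c\delta)$ with $c\in K_j$ all satisfy $Z_{n,r}=Y$. On them each $\ell_W$ takes $2^j$ distinct values of size $O(D^j)$. So for large $j$ one of these $r$ has $\ell_W(r)\notin S$ for every $W$. Then each $\pi(X^i_{n,(r,r')})$ with $r'\in I_n^k$ has a nonzero multiple of $\delta$ as a period. Since $Y$ is a Boolean combination of these sets, $\delta\in U(Y)$.
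\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
(1)$\implies$(2). Flatness is preserved by permuting coordinates and by taking products with $\Z$, and every integer is $\emptyset$-definable in $(\Z,+,V_d)$. So by Lemma \ref{lem:closure} it suffices to consider linear equations and the graph of $V_d$. The nonempty states of $\{\ell=0\}$ have the form $\{\ell=c\}$, and a loop $r$ of length $n$ there satisfies $\ell(r)=c-d^nc$. So this set is flat. The states of the graph of $V_d$ are $\emptyset$, $\Z\times\{0\}$, and the graph itself, whose only loops are zero. So it is flat too.

(2)$\implies$(3). We use induction on complexity. The sets in (3) are closed under finite unions, affine images and preimages, and products with cosets of subgroups of $\Z$. So by Lemma \ref{lem:tri} it remains to show that if $E$ is such a set then so is $\bigcup_nD^nE$. For $p\in P$, multiplication by $p$ is an isomorphism from $(\Z,+,1,\preceq,P)$ to $(p\Z,+,p,\preceq,P\cap p\Z)$, and $p\Z=\{x:p\preceq x\}$. Relativizing the definition of $E$ therefore defines $pE$, uniformly in $p$. Now quantify existentially over $p\in P$ with $p\equiv1\pmod{D-1}$.

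(3)$\implies$(1) follows from Remark \ref{rem:basic}.
\end{proof}

Tameness of structures like $(\Z,+,V_d)$ has been studied by Mariaule \cite{Mar} and Lambotte \cite{Lam}. We do not claim the next statement as new, but it now has a short proof.

\begin{corollary}\label{cor:VNIP}
$(\Z,+,V_d)$ is NIP.
\end{corollary}
\begin{proof}
By \cite[Corollary 2.5]{CS}, the expansion of an NIP structure by a unary predicate $P$ is NIP provided that the structure induced on $P$ is NIP, and that every formula is equivalent to a string of quantifiers over $P$ followed by a formula not involving $P$. The structure $(\Z,+,1,\preceq)$ is NIP, indeed dp-minimal: see \cite{AdE} for prime $d$ and \cite{Cla} in general. The structure it induces on $P$ is interpretable in $(\N,+)$ by Lemma \ref{lem:pump}(1), and so is NIP. The condition on formulas is Theorem \ref{thm:flat}.
\end{proof}

\section{The ordered case}\label{sec:order}

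\begin{theorem}\label{thm:order}
If $\cM$ defines $<$ but not $\preceq$, then $\cM$ is interdefinable with $(\Z,+,<)$ or $(\Z,+,<,P)$.
\end{theorem}

One part of this is known.

\begin{fact}\label{fact:bes}
If $X\subseteq\N^m$ is not definable in $(\N,+)$, then $(\N,+,X)$ defines a subset of $\N$ that is not eventually periodic \cite[Theorem 5.1]{MV}. If $A\subseteq\N$ is automatic and not eventually periodic, then $(\N,+,A)$ defines $P$ \cite[Theorem 3.1]{Bes}.
\end{fact}

So we assume in this section that $\cM$ defines $<$ and $P$ but not $\preceq$. We now read digits from the most significant end. A \emph{tower} of arity $m$ is a sequence $Y$ of sets $Y(n)\subseteq I_n^m$ such that $\{(d^n,x):x\in Y(n)\}$ is definable. We identify $Y$ with this set. The \emph{quotients} of $Y$ are the towers
\[Y^{s,y}(n)=\{x\in I_n^m:x+d^ny\in Y(n+s)\},\qquad s\in\N,\ y\in I_s^m.\]
They correspond to the right quotients of a regular language, so there are finitely many. A quotient of a quotient is a quotient. We say $a\in\Z^m$ is a \emph{local period} of $Y(n)$ if $x\in Y(n)\iff x+a\in Y(n)$ whenever both $x$ and $x+a$ lie in $I_n^m$. By convexity, multiples of local periods are local periods.

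\begin{lemma}\label{lem:tower}
Suppose $Y^{L,u}=Y^{L,u'}=Y$ and $\delta=u'-u\ne0$. Then there is $N\ge1$ such that $N\delta$ is a local period of every $Y(n)$.
\end{lemma}
\begin{proof}
Let $t_n\le d^n$ be the least positive $t$ such that $t\delta$ is a local period of $Y(n)$. It suffices to show that $t_n$ is bounded, so suppose it is not. By Lemma \ref{lem:pump}(2) there is $C$ such that $t_n\ge d^n/C$ for infinitely many $n$. In what follows we consider only such $n$.

With $D,u_j,K_j$ as before, let $A(n,j)$ be the set of $t\in\Z$ such that the box $d^nu_j+t\delta+I_n^m$ lies in $I_{n+jL}^m$ and meets $Y(n+jL)$ in exactly $d^nu_j+t\delta+Y(n)$. The hypothesis gives $A(n,j)\supseteq d^nK_j$. If $t<t'$ are in $A(n,j)$, then comparing the two copies of $Y(n)$ shows that $(t'-t)\delta$ is a local period of $Y(n)$. So $t'-t\ge d^n/C$.

The set $X=\{(d^n,d^{n+jL},t):t\in A(n,j)\}$ is definable, so the sets $A(n)=\bigcup_jA(n,j)$ are uniformly definable. Let $R_n\subseteq I_n$ be the set of residues of $A(n)$ modulo $d^n$. Suppose that distinct $r,r'\in R_n$ satisfy $X_{n,(0,0,r)}=X_{n,(0,0,r')}$. If $r+d^ny\in A(n,j)$, then also $r'+d^ny\in A(n,j)$, and so $|r-r'|\ge d^n/C$. Since $X$ has finitely many states, the $R_n$ have bounded size.

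Take $N$ from Lemma \ref{lem:pump}(3), and put $S_n=N\,\Sigma_{D-1}(A(n)-A(n))$. For some $B$ independent of $n$,
\[Nd^n\Z\subseteq S_n\subseteq d^n\Z+[-B,B].\]
For large $n$ the set $S_n'=\{x\in S_n:(B+1)x\in S_n\}$ therefore lies between $Nd^n\Z$ and $d^n\Z$. So the groups $d^n\Z=S_n'+d^n[0,N)$ are uniformly definable for infinitely many $n$. This contradicts Proposition \ref{prop:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Splitting by signs, it suffices to show that each definable $X\subseteq\N^m$ is definable in $(\Z,+,<,P)$. The sets $X\cap I_n^m$ form a tower, so it suffices to prove this for towers. We use induction on the arity and then on the number of quotients. Arity zero is covered by Lemma \ref{lem:pump}(1).

\emph{Case 1.} There are no $L\ge1$ and $u$ with $Y^{L,u}=Y$. Then each $Y^{1,y}$ has fewer quotients than $Y$, and we recover $Y$ from them by inspecting the leading digit.

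\emph{Case 2.} We have $Y^{L,u}=Y$ for some $L\ge1$ and $u$, but never for two distinct words of the same length. As in Lemma \ref{lem:tri}, each $Y^{L,y}$ with $y\ne u$ has fewer quotients than $Y$. We strip the leading copies of $u$. Thus $x\in Y(n)$ if and only if there is $n'\le n$ with $n'\equiv n\pmod L$ such that
\[x'=x-\frac{d^n-d^{n'}}{d^L-1}\,u\]
satisfies one of the following: $n'<L$ and $x'\in Y(n')$; or $n'\ge L$ and $x'\in d^{n'-L}y+Y^{L,y}(n'-L)$ for some $y\ne u$. By induction this can be expressed in $(\Z,+,<,P)$.

\emph{Case 3.} Otherwise, Lemma \ref{lem:tower} gives a nonzero $a$ that is a local period of every $Y(n)$. By adding $a$ repeatedly, any point of $I_n^m$ can be moved inside $I_n^m$ to within distance $\|a\|_\infty$ of a face. So $Y$ is determined, definably in $(\Z,+,<,P)$, by its slices $x_i=c$ and $x_i=d^n-1-c$ for $0\le c<\|a\|_\infty$. These are towers of arity $m-1$.
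\end{proof}

\section{Beyond the order: flatness of definable sets}\label{sec:noorder}

\begin{theorem}\label{thm:noorder}
If $\cM$ does not define $<$, then every definable set is flat. Hence $\cM$ is a reduct of $(\Z,+,V_d)$.
\end{theorem}

When $\preceq$ is definable the proof takes a few lines. Most of this section goes into the following statement, which handles the other case.

\begin{proposition}\label{prop:unary}
Suppose $\cM$ defines neither $<$ nor $\preceq$, and let $\cA$ be a definable family of subsets of $\Z$. There is $N\ge1$ such that each $A\in\cA$ is the symmetric difference of a set with period $N$ and a sparse set.
\end{proposition}

Until this is proved we assume that neither $<$ nor $\preceq$ is definable. Call a subset of $\Z$ \emph{small} if it is definable and not generic.

\begin{lemma}\label{lem:ideal}
If $A$ is small, then for each $H$ there is $H'$ such that every interval of length $H'$ contains an interval of length $H$ disjoint from $A$. Consequently a finite union of small sets is small.
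\end{lemma}
\begin{proof}
The set $A+[0,H)$ is small, so by Proposition \ref{prop:O} it does not contain arbitrarily long intervals. This gives the first statement. A second small set misses some interval of length $H'$, so the union misses one of length $H$.
\end{proof}

\begin{lemma}\label{lem:spread}
For each definable family $\cA$ of subsets of $\Z$ there is $e$ such that for all $A\in\cA$ and $x\in\Z$, if $A\cap(x+d^e\Z)$ is generic then $A\cap(x+d^n\Z)$ is generic for every $n$.
\end{lemma}
\begin{proof}
Take $\cQ$ from Remark \ref{rem:finite}. Choose $H$ such that its generic members meet every interval of length $H$. Choose $H'\ge H$ as in Lemma \ref{lem:ideal} for all its small members. For $A\in\cA$ and large $n$, the set $A_{n,x}$ is a translate of a member of $\cQ$. So it is generic if and only if
\[\bigwedge_{0\le i\le H'-H}\ \bigvee_{0\le i'<H}x+(i+i')d^n\in A.\]
Thus, with $d^n$ as a parameter, the sets $\Gamma(A,n)=\{x:A\cap(x+d^n\Z)\text{ is generic}\}$ are uniformly definable for these $A$ and $n$. So are their groups of periods. By Proposition \ref{prop:V} only finitely many such groups occur. Each contains a power of $d$, so they all contain some $d^e$. If $A\cap(x+d^e\Z)$ is generic, then $x+d^e\Z$ meets $\Gamma(A,n)$ by Lemma \ref{lem:ideal}. Hence $x\in\Gamma(A,n)$ for all large $n$, and therefore for all $n$.
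\end{proof}

The next proof is a counting argument in the spirit of the Morse--Hedlund theorem.

\begin{lemma}\label{lem:periodic}
Every definable $A\subseteq\Z$ is the symmetric difference of a periodic set and a small set.
\end{lemma}
\begin{proof}
Let $w_l(z)=(A-z)\cap[0,l)$ be the pattern of length $l$ at $z$. Let $W_l(x)$ be the set of patterns $w$ such that $\{z\in x+d^n\Z:w_l(z)=w\}$ is generic for every $n$. By Lemma \ref{lem:spread} it is enough to test a single $n=e_l$. So $W_l(x)$ depends only on $x$ modulo $d^{e_l}$. Lemma \ref{lem:ideal} now gives two facts:
\begin{itemize}
\item the set $\{x:w_l(x)\notin W_l(x)\}$ is small;
\item for $0\le i\le l'-l$, restriction to $[i,i+l)$ maps $W_{l'}(x)$ onto $W_l(x+i)$.
\end{itemize}
If $x\ge0$ and $d^n\ge x+l$, then $w_l(x+d^ny)$ is determined by which states of $A$ contain $y$. So $|W_l(x)|$ is bounded independently of $l$ and $x$. Let its maximum be attained at $l_0,x_0$, and put $l=l_0+d^{e_{l_0}}$. By the second fact, $W_l(x)$ and $W_{l+1}(x)$ have the maximum size for every $x$. Hence both restriction maps
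\[W_l(x)\longleftarrow W_{l+1}(x)\longrightarrow W_l(x+1)\]
are bijections. With $e=\max(e_l,e_{l+1})$, they define a permutation of the finite set of pairs $(x\bmod d^e,w)$ with $w\in W_l(x)$. Let $N$ be its order.

If $w_{l+1}(x+i)\in W_{l+1}(x+i)$ for all $0\le i<N$, then $w_l(x+N)=w_l(x)$. So $A\symdif(A-N)$ is small. If both $A$ and its complement had generic intersection with the same class modulo $N$, then membership in $A$ would change at bounded intervals along that class, and $A\symdif(A-N)$ would be generic. So on each class modulo $N$, either $A$ or its complement is small.
\end{proof}

It remains to exclude small sets of Cantor type. We intersect boundedly many translates of such a set so as to pin down its low digits while leaving its high digits free. This will contradict Lemma \ref{lem:spread}.

\begin{lemma}\label{lem:smallsparse}
Every small set is sparse.
\end{lemma}
\begin{proof}
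Suppose not. States of small sets are small. So by Lemma \ref{lem:cover} there is a small nonempty branching set $Y$, which we take with as few states as possible. Let $u,u',L,D,\delta$ be as in \eqref{eq:cantor}.

In this proof, digits and lengths refer to base $D$. Let $\cC$ be the set of states $Y_{jL,r}$ from which $Y$ can be reached. A path that leaves $\cC$ does not return. Each member of $\cC$ leads back to $Y$ along base-$D$ digits, as we see by going $L$ times around a closed path. The states $Y_{jL,r}$ outside $\cC$ have fewer states than $Y$, so they are sparse by Lemma \ref{lem:cover} and the choice of $Y$.

Call $r\in[0,D^s)$ an \emph{$s$-word} if it labels a path of length $s$ within $\cC$. Let $\Omega_s\subseteq\R/\Z$ be the union of the real arcs $[r/D^s,(r+1)/D^s]$ over the $s$-words $r$. These nonempty compact sets decrease with $s$. Let $\Omega$ be their intersection, and let $\|\cdot\|$ denote distance to $0$ in $\R/\Z$.

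\begin{claim}\label{claim:circle}
There are $q,s\ge1$ such that $\|qt\|<1/(2D)$ whenever $\Omega_s-t$ meets every one of the arcs making up $\Omega_s$.
\end{claim}
\begin{proof}
Choose $C$ such that every member of $\cC$ meets $[-C,C]$. All $s$-words lie in $\bigcup\cC+D^s[-C,C]$. These sets are small and uniformly definable. So by Proposition \ref{prop:O} they do not contain $[0,D^s)$ for large $s$. Hence $\Omega\ne\R/\Z$.

The set $\{t:t+\Omega\subseteq\Omega\}$ is then a proper closed submonoid of $\R/\Z$, and so is a finite group. Let $q$ be its order. If the claim failed for every $s$, a limit point $t$ of the counterexamples would satisfy both $t+\Omega\subseteq\Omega$ and $\|qt\|\ge1/(2D)$, which is impossible.
\end{proof}

Choose a loop $w$ at $Y$ that contains every $s$-word as a factor, and let $H$ be its length. For $k\ge1$ put $n=(k+1)H$. For $0\le i<H$ let $a_i\in[0,D^n)$ be the loop given by the concatenation $u^iw^ku^{H-i}$. For each $j\in[H,kH]$, every $s$-word occurs in positions $[j-s,j)$ of some $a_i$. So the points $a_i/D^j$ visit all the arcs of $\Omega_s$. Consider the uniformly definable sets
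\[Z_k=\{z:z+a_i\in Y\text{ for all }i<H\}.\]

\begin{claim}
$Z_k$ meets only $n^{O(1)}$ classes modulo $D^n$, with constants independent of $k$.
\end{claim}
\begin{proof}
For $z\in Z_k$, let $J\le kH$ be largest such that for every $i$ the first $J$ digits of $z+a_i\bmod D^n$ lead from $Y$ to a state in $\cC$. For $H\le j\le J$, all the points $(z+a_i)/D^j$ lie in $\Omega_s$. By Claim \ref{claim:circle}, applied to $t=z/D^j$, there is $\rho_j\equiv qz\pmod{D^j}$ with $|\rho_j|<D^{j-1}/2$. These bounds force $\rho_{j+1}=\rho_j$. So, given $J$, there are at most $qD^H$ possibilities for $z$ modulo $D^J$. This also holds trivially if $J<H$.

If $J=kH$, only $H$ digits remain. Otherwise, for some $i$ the next digit of $z+a_i$ leads out of $\cC$. The digits after it are those of an element of one of finitely many sparse sets, which leaves $n^{O(1)}$ possibilities.
\end{proof}

The sets $B_k=\{x:\delta x\in\Sigma_{D-1}(Z_k-Z_k)\}$ are uniformly definable, and they also meet only $n^{O(1)}$ classes modulo $D^n$. On the other hand $Z_k\supseteq D^nY$, because the $a_i$ are loops, and $Y$ contains a translate of $\delta K_j$ for every $j$. So $B_k\supseteq D^n\Z$. By Lemma \ref{lem:spread} there is $e$, independent of $k$, such that $B_k$ meets every class modulo $D^n$ inside $d^e\Z$. For large $k$ this is a contradiction.
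\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unary}]
By Lemmas \ref{lem:periodic} and \ref{lem:smallsparse}, each definable $A\subseteq\Z$ differs by a sparse set from a unique periodic set $A^\circ$. We must bound the period of $A^\circ$ for $A\in\cA$. Clearly $(A^\circ)_{n,r}=(A_{n,r})^\circ$. So by Remark \ref{rem:finite} there is $N_0$ such that each $A^\circ$ has period $N_0d^n$ for all large $n$. We may take $N_0$ coprime to $d$.

Apply Lemma \ref{lem:spread} to the family of sets $A\cap(x+N_0\Z)$ to obtain $e$. Suppose $x\in A^\circ$ and $x'\equiv x\pmod{N_0d^e}$. Then $A\cap(x'+N_0d^e\Z)$ is generic, so $A\cap(x'+N_0d^n\Z)$ is generic for all $n$. Hence $x'\in A^\circ$. So $N=N_0d^e$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noorder}]
States of definable sets are definable. So let $Y\subseteq\Z^m$ be definable and branching, with notation as in \eqref{eq:cantor}, and suppose $\delta\notin U(Y)$. In each of two cases we contradict Corollary \ref{cor:O}.

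\emph{Case 1.} $\preceq$ is definable. Let $R_j=\{x\in\Z^m:Y_{jL,x}=Y\}$. These sets are uniformly definable, because $x\in R_j$ if and only if $Y-x$ and $Y-u_j$ agree on $D^j\Z^m$. Choose a linear form $\ell$ that vanishes on $U(Y)$ but not at $\delta$. If $x$ and $x+D^ja$ both lie in $R_j$, then $a$ is a period of $Y$, so $\ell$ takes the same value at the two points. Hence $\ell(R_j)$ is finite. By \eqref{eq:cantor} it contains a translate of $\ell(\delta)K_j$.

\emph{Case 2.} $\preceq$ is not definable. Apply Proposition \ref{prop:unary} to the sets $A(y)=\{t:y+t\delta\in Y\}$, for $y\in\Z^m$, to obtain $N$. Since $N\delta$ is not a period of $Y$, there is $y$ such that exactly one of $y$ and $y+N\delta$ lies in $Y$. Put $A_j=A(u_j+D^jy)$. By \eqref{eq:cantor}, for $c\in K_j$ and $t\in\Z$,
\[c+D^jt\in A_j\iff y+t\delta\in Y.\]
So the uniformly definable sparse sets $A_j\symdif(A_j-D^jN)$ contain $K_j$.
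\end{proof}

\section{The reducts of $(\Z,+,V_d)$}\label{sec:reducts}

In this section $\cM$ does not define $<$. So all definable sets are flat.

\subsection{Reducts without the valuation}

\begin{theorem}\label{thm:neither}
If $\cM$ defines neither $<$ nor $\preceq$, then it is interdefinable with $(\Z,+)$, $(\Z,+,P)$ or $(\Z,+,P,<_P)$.
\end{theorem}

We assume this hypothesis throughout the subsection. The \emph{fibres} of $X\subseteq\Z^m$ will be the subsets of $\Z$ obtained by fixing the first $m-1$ coordinates.

\begin{lemma}\label{lem:fibres}
If $X\subseteq\Z^m$ is definable, there are $N$ and definable $X^i\subseteq\Z^{m-1}$ such that $X\symdif\bigcup_{0\le i<N}X^i\times(i+N\Z)$ has sparse fibres.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:unary} there is $N$ such that each set $\{t:(y,i+Nt)\in X\}$ is sparse or has sparse complement. By Proposition \ref{prop:O} there is $H$ such that none of the sparse ones contains an interval of length $H$. Let $X^i$ be the set of $y$ for which this set does contain such an interval.
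\end{proof}

The next lemma is related to \cite[Proposition 3.3]{Haw}, which describes the stable relations of this kind.

\begin{lemma}\label{lem:onP}
If $P$ is definable and $<_P$ is not, then every definable subset of $P^s$ is definable in $(\Z,+,P)$.
\end{lemma}
\begin{proof}
Identify $P$ with $\N$ through exponents. Then $(\Z,+,P)$ defines the successor and the congruences. Let $R\subseteq\N^s$ be definable and take $K$ from Lemma \ref{lem:pump}(1). For $\bar n\in\N^{s-1}$, call $x$ \emph{remote} if it has distance at least $K$ from $0$ and from each $n_i$. The \emph{gaps} of $\bar n$ are those of $\{0,n_1,\dots,n_{s-1}\}$, including the unbounded one. Within one gap, the truth of $R(\bar n,x)$ for remote $x$ depends only on $x$ modulo $K$.

Suppose that for every $\bar n$ it does not depend on the gap either. Then $R$ is definable from the successor, the congruences, and finitely many definable relations of arity $s-1$. These are $R(\bar n,c)$ and $R(\bar n,n_i\pm c)$, and ``$R(\bar n,x)$ for some remote $x\equiv c$'', for $0\le c<K$. We are then done by induction on $s$.

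Otherwise, lengthen each gap of length at least $K$ so that it has remote elements in every class. We find $\bar n$, a class $a$ modulo $K$, and two consecutive such gaps on which $R(\bar n,x)$ takes different values for remote $x\equiv a$. Let $[c,c']$ be the interval separating them. Obtain $\bar n'$ from $\bar n$ by lengthening the upper gap by $tK$, with no change if that gap is unbounded. Obtain $\bar n''$ by lengthening the lower gap by $tK$ instead.

By Lemma \ref{lem:pump}(1), the fibres of $R$ over $\bar n'$ and $\bar n''$ agree for $x\le c-K$ and for $x\ge c'+(t+1)K$. They disagree at all $x\equiv a$ in $[c'+K,c+(t-1)K]$. So if $\Delta_t$ is their symmetric difference, then $\Delta_t+[0,K)$ differs from $[0,tK]$ in a bounded number of points. Hence the finite initial segments of $\N$ all lie in one definable family. Now $i\le j$ if and only if $i$ lies in every member of this family that contains $j$ and is closed under predecessor. So $<_P$ is definable, a contradiction.
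\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neither}]
\emph{Case 1.} $P$ is not definable. We show by induction on $m$ that each definable $X\subseteq\Z^m$ is definable in $(\Z,+)$. By Lemma \ref{lem:fibres} we may assume $X$ has sparse fibres. Its states then have sparse fibres too, and we use a second induction on their number. Only case (c) of Lemma \ref{lem:tri} needs an argument.

There $E$ is definable in $(\Z,+)$ and has sparse fibres. By quantifier elimination it is covered by finitely many affine hyperplanes. Let $z\in E$. If the line $\Q z$ met $E$ in a finite set, then $X^*\cap\Q z$ would give an infinite sparse definable set, contrary to Proposition \ref{prop:P}. So $\Q z$ lies in one of the hyperplanes. Hence they cover $X^*\setminus\{0\}$, and the induction on $m$ applies to the part of $X^*$ in each.

\emph{Case 2.} $P$ is definable. Let $\cM_0$ be $(\Z,+,P,<_P)$ if $<_P$ is definable, and $(\Z,+,P)$ otherwise. We show by induction on $j$ that for all $s$, each definable $X\subseteq P^s\times\Z^j$ is definable in $\cM_0$. The case $j=0$ follows from Lemma \ref{lem:pump}(1) or Lemma \ref{lem:onP}.

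For $j\ge1$, Lemma \ref{lem:fibres} and the induction let us assume that $X$ has sparse fibres. Then the last basis vector does not lie in $U(Y)$ for any nonempty state $Y$. For each such $Y$, choose a linear form that vanishes on $U(Y)$ and has nonzero last coefficient. If $x\in X$, then $U_x(X)$ is one of these spaces. So by Corollary \ref{cor:cover}, after scaling the forms, $X$ is covered by finitely many sets
\[\{x:\ell(x)=\varepsilon_1p_1+\dots+\varepsilon_hp_h\text{ for some }\bar p\in P^h\},\qquad\varepsilon_i=\pm1.\]
Solving for the last coordinate shows that the part of $X$ in such a set is the image, under a map definable in $(\Z,+)$, of a definable subset of $P^{h+s}\times\Z^{j-1}$. The induction applies.
\end{proof}

\subsection{Reducts with the valuation}

\begin{theorem}\label{thm:val}
If $\cM$ defines $\preceq$ but not $P$, then it is interdefinable with $\cV_H$ for some closed $H\le G$.
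\end{theorem}

We use the leading-term relations familiar from valued fields. For $k\ge1$ write $z\sim_kz'$ if $d^kz\preceq z-z'$. This is an equivalence relation. Zero is alone in its class, and the class of $z\ne0$ records $v(z)$ together with $z/V_d(z)$ modulo $d^k$. For a fixed integer $a\ne0$, the difference $v(az)-v(z)$ is bounded. So there is $e$ such that the $\sim_{k+e}$-class of either of $z$ and $az$ determines the $\sim_k$-class of the other.

Say that affine forms $f_1,\dots,f_s$ \emph{control} $X\subseteq\Z^m$ if, for some $N$ and $k$, membership of $x$ in $X$ depends only on $x$ modulo $N$ and on the $\sim_k$-classes of the $f_i(x)$.

\begin{lemma}\label{lem:control}
If $\cM$ defines $\preceq$ but not $P$, then every definable set is controlled by finitely many affine forms.
\end{lemma}
\begin{proof}
Let $\xi\in\Q^m$ have denominators coprime to $d$. Extending our earlier notation, let $U_\xi(X)$ be the eventual value of $U(\{x\in X:x\equiv\xi\bmod d^n\})$. It depends only on the part of $X$ that is $d$-adically near $\xi$. If $\varphi(y)=ay+b$ with $a\in T$ and $b\in\Z^m$, then
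\begin{equation}\label{eq:U}
U_{\varphi(\xi)}(\varphi X)=U_\xi(X).
\end{equation}
Call an affine form $f$ \emph{critical} for $X$ if, for some such $\xi$, we have $f(\xi)=0$ and the linear part of $f$ vanishes on $U_\xi(X)$. We prove by induction on complexity that $X$ is controlled by forms that are critical for $X$. By \eqref{eq:U} and the remarks on $\sim_k$, this property passes back and forth between $X$ and $\varphi X$. We follow the cases of Lemma \ref{lem:tri}.

In case (a), $X$ is controlled by the forms controlling the $X^j$. Suppose $f$ is critical for $X^j$ at $\xi'$, and put $\xi=(\xi',j)$. The set $\{x\in X:x\equiv\xi\bmod d^n\}$ has period $(0,Nd^n)$. If $(a',a_m)$ is another of its periods, then so is $(Nd^na',0)$. Restricting to the slice $x_m=j$ gives $a'\in U_{\xi'}(X^j)$. So $f$ is critical for $X$ at $\xi$.

In case (b), apply the induction to the $X_{1,r}$ and use the maps $y\mapsto r+dy$.

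In case (c), the same argument shows that $E$ is controlled by forms $f_i$ critical for $X^*$. We claim that every form $f$ critical for $X^*$ has $f(0)=0$. Let $\ell$ be the linear part of $f$, and let $\xi=x/q$ witness criticality, with $x\in\Z^m$ and $q$ coprime to $d$. Since $\preceq$ is definable, so is
\[S=\{\ell(y):y\in\Z^m\text{ and }\ell\text{ vanishes on }U_y(qX^*)\}.\]
This set is sparse by Corollary \ref{cor:cover}, hence finite by Proposition \ref{prop:P}. Since $D^iX^*=X^*\cap D^i\Z^m$, equation \eqref{eq:U} shows that $S$ contains $D^i\ell(x)$ for all $i$. So $\ell(x)=0$, which proves the claim.

Each nonzero $z$ is $D^nz_0$ with $z_0\notin D\Z^m$, and $z\in X^*\iff z_0\in E$. The valuations of the coordinates of $z$ determine $n$. For $k$ large, the $\sim_k$-classes of these coordinates, together with $z$ modulo $N$, determine $z_0$ modulo $N$. Also $f_i(z)=D^nf_i(z_0)$ by the claim. So $X^*$ is controlled by the $f_i$ and the coordinate forms. The latter are critical at $0$, since $U_0(X^*)=U(X^*)=0$.
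\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
The set $T$ is definable from $\preceq$: it consists of the $x\ne0$ with $ax\preceq x$ for all $0<a<d$. If $\chi^{-1}(H')$ is definable for an open subgroup $H'$, then so is the preimage of each coset, which has the form $\{t\in T:at\in\chi^{-1}(H')\}$ with $a\in T$.

Let $H$ be the intersection of all open $H'\le G$ with $\chi^{-1}(H')$ definable. By compactness, any open subgroup containing $H$ contains a finite intersection of these. So $\cV_H$ is a reduct of $\cM$.

Conversely, let $X$ be definable and controlled by $f_1,\dots,f_s$, with constants $N,k$. Then $X$ can be recovered from the definable sets
\[\{\bar z:\text{for some }x\in X\text{ with }x\equiv c\bmod N,\text{ we have }z_i\sim_kf_i(x)\text{ for all }i\},\]
which are $\sim_k$-invariant in each coordinate. Every integer is $\sim_k$-equivalent to some $at$, where $t\in T$, $0\le a<d^k$, and $a$ is zero or not divisible by $d$. For such $a$, the relation $t\sim_kt'$ implies $at\sim_kat'$. So it suffices to show that each definable $\sim_k$-invariant $R\subseteq T^s$ is definable in $\cV_H$. We use induction on $s$.

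Choose $K\ge k$ as in Lemma \ref{lem:pump}(1) for all the relations $\{\bar p\in P^s:(a_1p_1,\dots,a_sp_s)\in R\}$ with $0<a_i<d^k$. Let $G_K=K\widehat\Z\times(1+d^K\Z_d)$. By symmetry we consider only tuples in which $v(t_s)$ is largest. Put $t_0=1$ and $\bar t=(t_1,\dots,t_{s-1})$.

If $v(t_s)<v(t_i)+K$ for some $0\le i<s$, then $t_s\sim_kat_i$ for some $a$ in a fixed finite subset of $T$. Substituting $at_i$ for $t_s$, we may apply the induction.

Otherwise call $t_s$ \emph{far}. For each $\bar t$ there is a unique union $C(\bar t)$ of cosets of $G_K$ such that, for far $t_s$, we have $R(\bar t,t_s)\iff\chi(t_s)\in C(\bar t)$. Let $C=C(\bar t)$. The set $\chi^{-1}(C)$ is definable, since it differs from the fibre of $R$ over $\bar t$ by a finite union of congruence classes. If $C\ne\emptyset$, write $C=\chi(F)G_K$ with $F\subseteq T$ finite, and let $H'$ be the stabilizer of $C$. Then
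\[\chi^{-1}(H')=\{t\in T:at\in\chi^{-1}(C)\text{ for all }a\in F\}\]
is definable, so $H'\ge H$. Hence $\chi^{-1}(C)$ is definable in $\cV_H$. There are finitely many possibilities for $C$, and each set $\{\bar t:C(\bar t)=C\}$ is definable and $\sim_k$-invariant. The induction applies to these sets, which completes the proof.
\end{proof}

It remains to tell the structures $\cV_H$ apart. We use a back-and-forth argument of the usual kind for valued groups; compare \cite{AdE,Cla}.

\begin{proposition}\label{prop:distinct}
$\cV_H$ does not define $P$. If $H'\le G$ is open and $\cV_H$ defines $\chi^{-1}(H')$, then $H\le H'$.
\end{proposition}
\begin{proof}
A formula uses finitely many predicates, so we may assume $H$ is open. Work in an $\aleph_1$-saturated elementary extension of $\cB$. Write $z\approx z'$ if $z\sim_kz'$ for all standard $k$. Call $z$ \emph{deep} if every standard power of $d$ divides it. Fix a standard $a\in T$ with $\chi(a)\in H$. Let $\tau(z)=az$ for deep $z$, and $\tau(z)=z$ otherwise. The map $\tau$ commutes with multiplication by standard integers, permutes the $\approx$-classes, and preserves $\preceq$ and $\chi^{-1}(H)$ in both directions.

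Say that $\bar x$ \emph{matches} $\bar x'$ if they are congruent modulo every standard $N\ge1$, and $f(\bar x')\approx\tau(f(\bar x))$ for every standard affine form $f$. Matching tuples satisfy the same atomic formulas in $\{+,1,\preceq,\chi^{-1}(H)\}$. We show that they can be extended by any element $y$.

By saturation it suffices to handle one modulus $N$ and finitely many forms involving $y$. After scaling, their values are $cy-b_j$, where $c\ge1$ is standard and $b_j$ is an affine form in $\bar x$. Let $b_j'$ be its value at $\bar x'$. Choose $i$ such that $z=cy-b_i$ has the largest valuation. Choose $z'\approx\tau(z)$ with $z'\equiv z\pmod{cN}$. If $z$ is zero or not deep, we can take $z'=z$. Otherwise the congruence holds automatically at the primes dividing $d$, and the Chinese remainder theorem and saturation provide it at the others. Put $y'=(z'+b_i')/c$, so that $y'\equiv y\pmod N$.

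For each $j$ let $w=b_i-b_j$ and $w'=b_i'-b_j'\approx\tau(w)$. By the choice of $i$, we have $v(z+w)=\min(v(z),v(w))$. If both or neither of $z,w$ are deep, this gives $z'+w'\approx\tau(z+w)$. If just one is deep, it is negligible on both sides and the same conclusion holds. Thus $cy'-b_j'\approx\tau(cy-b_j)$, as required. The reverse extension is the same, using the inverse of $\tau$ on $\approx$-classes. So matching tuples have the same type in $\cV_H$.

Let $p\ne1$ lie in $(d^k)^\N$ for every standard $k\ge1$. There are infinitely many $x\approx ap$ congruent to $p$ modulo every standard $N\ge1$, and $p$ matches each of them. At most one of them lies in $P$, so $P$ is not definable. Moreover $p\in\chi^{-1}(H')$, while $x\in\chi^{-1}(H')$ if and only if $\chi(a)\in H'$. So if $\chi^{-1}(H')$ is definable then $\chi(T)\cap H\subseteq H'$, and $H\le H'$ by density.
\end{proof}

\section{The general case}\label{sec:general}

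\begin{theorem}\label{thm:main}
Every expansion $\cM$ of $(\Z,+)$ by automatic relations is interdefinable with exactly one of
\[(\Z,+),\quad(\Z,+,P),\quad(\Z,+,P,<_P),\quad(\Z,+,<),\quad(\Z,+,<,P),\quad(\Z,+,V_d),\quad\cB,\]
or $\cV_H$ for a unique closed subgroup $H\le G$.
\end{theorem}
\begin{proof}
If $\cM$ defines both $<$ and $\preceq$, it is $\cB$ by Remark \ref{rem:basic}. If it defines only $<$, apply Theorem \ref{thm:order}. If it defines neither, apply Theorem \ref{thm:neither}. If it defines only $\preceq$, it is a reduct of $(\Z,+,V_d)$ by Theorem \ref{thm:noorder}. It equals that structure if it defines $P$, and otherwise Theorem \ref{thm:val} applies.

We turn to uniqueness. By Theorem \ref{thm:flat}, $(\Z,+,V_d)$ does not define $<$. The structure $(\Z,+,<,P)$ is NIP \cite{LP}, \cite[Theorem 6.1]{Haw}, whereas $\cB$ is not, so it does not define $\preceq$. Their common reduct $(\Z,+,P,<_P)$ therefore defines neither. Presburger arithmetic does not define $P$. The structure $(\Z,+,P)$ is stable \cite{MS,PS}, so it does not define $<_P$. Together with Proposition \ref{prop:distinct}, this shows that the eight kinds of structure are distinguished by which of $<$, $\preceq$, $P$ and $<_P$ they define. Finally, a closed subgroup of $G$ is the intersection of the open subgroups containing it, so by Proposition \ref{prop:distinct} the structure $\cV_H$ determines $H$.
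\end{proof}

\begin{corollary}\label{cor:nip}
For an expansion $\cM$ of $(\Z,+)$ by automatic relations, the following are equivalent:
\begin{enumerate}
\item $\cM$ is NIP.
\item Some automatic relation is not definable in $\cM$.
\item $\cM$ is a reduct of $(\Z,+,<,P)$ or of $(\Z,+,V_d)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1)$\implies$(2) holds because $\cB$ has the independence property. (2)$\implies$(3) is Theorem \ref{thm:main}. For (3)$\implies$(1), the first structure is NIP as recalled above, and the second by Corollary \ref{cor:VNIP}.
\end{proof}

Only $(\Z,+)$ and $(\Z,+,P)$ in the list are stable, since the others define a preorder with infinite chains. This agrees with \cite{Haw}, where for subsets of $\Z$ the same conclusion is drawn from the weaker assumption that the single formula $x+y\in A$ is stable.

\begin{corollary}\label{cor:bbs}
If $X\subseteq\N^m$ is automatic, then $(\N,+,X)$ is interdefinable with $(\N,+)$, $(\N,+,P)$ or $(\N,+,V_d)$.
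\end{corollary}
\begin{proof}
The structures $(\N,+,X)$ and $(\Z,+,<,X)$ define the same relations on $\N$, and three structures in Theorem \ref{thm:main} define $<$.
\end{proof}

Muchnik \cite{Muc} showed that one can decide whether an automatic relation is definable in Presburger arithmetic. The same is now true with any finitely generated automatic expansion of $(\Z,+)$ in place of Presburger arithmetic, uniformly in the expansion.

\begin{corollary}\label{cor:dec}
Given automata for $X_1,\dots,X_s$, one can compute which structure in Theorem \ref{thm:main} is interdefinable with $\cM=(\Z,+,X_1,\dots,X_s)$. Hence one can decide whether $\cM$ is NIP, and whether a given automatic relation $Y$ is definable in $\cM$.
\end{corollary}
\begin{proof}
If $\cM$ is interdefinable with $\cV_H$, then the $X_i$ are all definable in $\cV_{H'}$ for some open $H'\ge H$. So $H=H'$ is open. Open subgroups can be listed and compared as subgroups of the finite quotients of $G$. We can therefore list the candidates, each given by finitely many automatic relations.

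Search through the candidates, and through formulas defining the relations of each of the two structures in the other. By Fact \ref{fact:buchi} each attempt can be checked, and by Theorem \ref{thm:main} some attempt succeeds. Finally, $Y$ is definable in $\cM$ if and only if $\cM$ and $(\cM,Y)$ yield the same candidate.
\end{proof}

\end{document}
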